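\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[pdfencoding=auto]{hyperref}
\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Q}[2]{Q_{\alpha,z}({#1}\|{#2})}
\newcommand{\D}[2]{D_{\alpha,z}({#1}\|{#2})}
\title{A short proof of the basic properties of the $\alpha$-$z$-R\'{e}nyi divergence on von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kato's theorem on the $\alpha$-$z$-R\'{e}nyi divergence with $0<\alpha<1$, including the variational expression, the data processing inequality under positive maps and the monotonicity in $z$. It uses the basic calculus of Haagerup $L^p$-spaces and needs no reduction to faithful or comparable functionals. The variational expression and the equality condition are obtained for every $z>0$.
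\end{abstract}

\section{Introduction}

A quantum divergence measures how well two states can be told apart, and its central property is the \emph{DPI} (\emph{data processing inequality}). The \emph{$\alpha$-$z$-R\'{e}nyi divergence} of Jak\v{s}i\'{c}, Ogata, Pautrat and Pillet \cite{JOPP} and Audenaert and Datta \cite{AD} contains the Petz and the sandwiched R\'{e}nyi divergences as special cases. For matrices, the parameters for which it satisfies the DPI were determined by Zhang \cite{Zhang}.

Kato and Ueda \cite{KU} defined this divergence on arbitrary von Neumann algebras, and Kato \cite[Theorem 1]{Kato} established ten properties of it for $0<\alpha<1$. Hiai and Jen\v{c}ov\'{a} \cite{HJ} then extended his variational expression to all $z>0$, by adding a perturbation to his argument, and proved the DPI for $\alpha>1$. More recent work treats equality in the DPI \cite{JvL} and integral representations \cite{KR}.

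To our knowledge, the closest existing proofs are those in \cite{Kato,HJ}. They rest on Kosaki's generalized Powers--St\o rmer inequality, his Araki--Lieb--Thirring (ALT) inequality \cite{Kosaki92}, his interpolation $L^p$-spaces \cite{Kosaki84}, a contraction theorem on those spaces \cite{Jencova}, and the duality theory of Petz's recovery map. We will prove Kato's theorem (Theorem \ref{Thm1}) without any of these results. There are three main steps.
\begin{itemize}
\item The variational expression follows from a comparison of two factorizations $xy=x_0y_0$ (Lemma \ref{factor}). One construction covers all functionals and all $z$. It replaces the case-by-case construction of a minimizer for comparable functionals and the subsequent perturbation of the functionals.
\item The monotonicity in $z$ and the equality condition are two cases of one inequality, obtained by applying H\"{o}lder's inequality to $(xy)^{n+1}=x(yx)^ny$ (\ref{AppB}). It replaces both the ALT inequality and the complex-analytic study of equality in \cite[Appendix B]{Kato}.
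\item The norm inequality behind the DPI follows from the three lines theorem for one scalar function (\ref{AppA}). No interpolation space appears, and the positive map is not regularized.
\end{itemize}
The sources of the ideas are indicated where they are used. As a supplement, we also recover Kato's results for $\alpha>1$ (Theorem \ref{Thm2}).

\section{Preliminaries}

\subsection{Notations}

Let $\M$ be a von Neumann algebra, $\M_*^+$ its set of normal positive functionals and $\M_{++}$ its set of positive invertible elements. Let $\R$ be the crossed product of $\M$ by a modular group, $\theta$ the dual action, and $\widetilde{\R}$ the algebra of measurable operators for the canonical trace of $\R$. The Haagerup spaces are
\[
L^p=L^p(\M)=\{x\in\widetilde{\R}\ ;\ \theta_s(x)=e^{-s/p}x\ \ (s\in\mathbb{R})\},\qquad 0<p\le\infty,
\]
and $L^\infty=\M$. A functional $\varphi\in\M_*$ corresponds to $h_\varphi\in L^1$ with $\varphi(a)=\tr(h_\varphi a)$, and $\|x\|_p=(\tr|x|^p)^{1/p}$. We put $\St(\M)=\{h\in L^1_+\ ;\ \tr h=1\}$ and write $s(x)\in\M$ for the support of $x\in L^p_+$. A non-zero operator lies in at most one $L^p$, so \emph{we write $\|x\|$ for the (quasi-)norm of $x$ in the space to which it belongs}.

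We take the following standard facts for granted; see \cite{Terp,FK,Hiai} for (P1)--(P5).
\begin{enumerate}[label=(P\arabic*)]
\item (H\"{o}lder) If $x\in L^p$, $y\in L^q$ and $1/r=1/p+1/q$, then $xy\in L^r$ and $\|xy\|\le\|x\|\|y\|$. If $r=1$, then $\tr(xy)=\tr(yx)$ and $|\tr(xy)|\le\|xy\|$. Also $\|x^*\|=\|x\|$, $\|x^*x\|=\|x\|^2$, and $\|x^t\|=\|x\|^t$ for $x\ge0$, $t>0$.
\item $\widetilde{\R}$ is a topological $*$-algebra in the measure topology. For $p<\infty$, the subspace $L^p$ is closed, its relative topology is the (quasi-)norm topology, and $\|\cdot\|_p$ is continuous on it.
\item (L\"{o}wner--Heinz) If $0\le x\le y$ in $\widetilde{\R}$ and $0<t\le1$, then $x^t\le y^t$.
\item (Douglas) If $x,y\in L^p$ and $x^*x\le C^2y^*y$, then $x=vy$ for some $v\in\M$ with $\|v\|\le C$. For $y\ge0$ we may take $v=vs(y)$, and $my=0$ implies $ms(y)=0$ for $m\in\widetilde{\R}$.
\item For $h\in L^1_+$, the map $w\mapsto h^w$ is complex differentiable in measure on $\Re w>0$. The imaginary powers, taken on $s(h)$, are partial isometries in $\R$ with $\theta_s(h^{it})=e^{-ist}h^{it}$.
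\item A positive linear map $\gamma$ between unital $C^*$-algebras has norm $\|\gamma(1)\|$ \cite[Corollary 2.9]{Paulsen}. If it is unital, then $\gamma(a)^{-1}\le\gamma(a^{-1})$ for positive invertible $a$ \cite[Corollary 2.3]{Choi}.
\end{enumerate}
By (P4), if $0\le x\le Cy$ in $L^p$, then $x=y^{1/2}cy^{1/2}$ for a unique $c\in s(y)\M s(y)$, and $0\le c\le C$. In particular, $\|\cdot\|$ is increasing on $L^p_+$.

\subsection{Some Lemmas}

The first lemma is a case of Tikhonov's theorem \cite{Tikhonov}. We include a direct proof.

\begin{Lem}\label{cont}
For $r>0$, the map $L^1_+\ni h\mapsto h^r\in L^{1/r}$ is continuous.
\end{Lem}
\begin{proof}
Let $h_n\to h$. The contractions $g_n=(1+h_n)^{-1}$ and $g=(1+h)^{-1}$ satisfy $g_n-g=g_n(h-h_n)g\to0$ in measure. Hence $f(g_n)\to f(g)$ in measure for polynomials $f$, and by uniform approximation for all $f\in C[0,1]$. Take an integer $m>r$ and $f(t)=t^{m-r}(1-t)^r$. Then $h_n^r=(1+h_n)^mf(g_n)\to(1+h)^mf(g)=h^r$ in measure, and (P2) applies.
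\end{proof}

The next lemma is the key to the variational expression. Dividing two elements by a common majorant is a familiar device; see, e.g., the proof of \cite[Theorem 2.5]{JS}.

\begin{Lem}\label{factor}
Let $0<p,q<\infty$, $x,x_0\in L^p$ and $y,y_0\in L^q$ with $xy=x_0y_0$. For every $\varepsilon>0$ there is $a\in\M_{++}$ such that
\[
xax^*\le x_0x_0^*+\varepsilon xx^*,\qquad y^*a^{-1}y\le y_0^*y_0+\varepsilon y^*y.
\]
\end{Lem}
\begin{proof}
Put $d=(y_0^*y_0+\varepsilon y^*y)^{1/2}$. By (P4), $y=cd$ and $y_0=vd$ with $c,v\in\M s(d)$ and $\|v\|\le1$. Cancelling $d$ in $xcd=x_0vd$ gives $xc=x_0v$. Let $a=cc^*+\varepsilon1$. Then $xax^*=x_0vv^*x_0^*+\varepsilon xx^*$, which gives the first inequality. Since $\|a^{-1/2}c\|\le1$, we also have $y^*a^{-1}y=dc^*a^{-1}cd\le d^2$.
\end{proof}

\section{Definition of the \texorpdfstring{$\alpha$-$z$}{alpha-z}-R\'{e}nyi divergence}

\begin{Def}[\cite{KU,Kato}]
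Let $\psi,\varphi\in\M_*^+$ and $\alpha,z>0$ with $\alpha\ne1$. Put
\[
x=h_\psi^{\alpha/2z},\qquad y=h_\varphi^{|1-\alpha|/2z}.
\]
For $\alpha<1$, let $\Q{\psi}{\varphi}=\tr((yx^2y)^z)$. For $\alpha>1$, let $\Q{\psi}{\varphi}=\|m\|^z$ if $x^2=ymy$ for a (necessarily unique) $m\in s(\varphi)L^zs(\varphi)$, and $\Q{\psi}{\varphi}=\infty$ otherwise. For $\psi\ne0$, set
\[
\D{\psi}{\varphi}=\frac{1}{\alpha-1}\log\frac{\Q{\psi}{\varphi}}{\psi(1)}\in(-\infty,\infty].
\]
\end{Def}

The letters $x$ and $y$ keep this meaning throughout Section \ref{SecProp}. Whenever $D_{\alpha,z}$ appears, its first argument is assumed to be non-zero.

\section{Properties of the \texorpdfstring{$\alpha$-$z$}{alpha-z}-R\'{e}nyi divergence}\label{SecProp}

\subsection{Properties for \texorpdfstring{$0<\alpha<1$}{0 < alpha < 1}}

The following is \cite[Theorem 1]{Kato}, with the same numbering. The restrictions made there in (vi) and (vii), and the $\sigma$-finiteness assumption in (viii), are dropped.

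\begin{Thm}\label{Thm1}
Let $0<\alpha<1$, $z>0$ and $\psi,\varphi,\psi_i,\varphi_i\in\M_*^+$.
\begin{enumerate}[label=\rm{(\roman*)}]
\item (\emph{Scaling}) For $\lambda,\mu\ge0$,
\begin{align*}
\Q{\lambda\psi}{\mu\varphi}&=\lambda^\alpha\mu^{1-\alpha}\Q{\psi}{\varphi},\\
\D{\lambda\psi}{\mu\varphi}&=\D{\psi}{\varphi}+\log\lambda-\log\mu.
\end{align*}
\item (\emph{Direct sums})
\[
\Q{\psi_1\oplus\psi_2}{\varphi_1\oplus\varphi_2}=\Q{\psi_1}{\varphi_1}+\Q{\psi_2}{\varphi_2}.
\]
Equivalently, $\psi(1)\exp((\alpha-1)\D{\psi}{\varphi})$ is additive under direct sums.
\item (\emph{Order}) $\Q{\psi}{\varphi}$ is increasing in $\psi$ if $z\ge\alpha$. If $z\ge1-\alpha$, it is increasing in $\varphi$, and $\D{\psi}{\varphi}$ is decreasing in $\varphi$.
\item (\emph{Continuity}) $Q_{\alpha,z}$ and $D_{\alpha,z}$ are jointly norm continuous.
\item If $z\ge\max\{\alpha,1-\alpha\}$, then $\Q{\psi+\varepsilon\varphi}{\varphi+\varepsilon\psi}$ decreases to $\Q{\psi}{\varphi}$ as $\varepsilon\searrow0$.
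\item (\emph{Variational expression}) $\Q{\psi}{\varphi}=\inf_{a\in\M_{++}}V_{\psi,\varphi}(a)$, where
\[
V_{\psi,\varphi}(a)=\alpha\tr\bigl((a^{1/2}h_\psi^{\alpha/z}a^{1/2})^{z/\alpha}\bigr)
+(1-\alpha)\tr\bigl((a^{-1/2}h_\varphi^{(1-\alpha)/z}a^{-1/2})^{z/(1-\alpha)}\bigr).
\]
\item (\emph{Strict positivity}) If $\psi,\varphi\ne0$, then
\[
\Q{\psi}{\varphi}\le\psi(1)^\alpha\varphi(1)^{1-\alpha},\qquad\D{\psi}{\varphi}\ge\log\frac{\psi(1)}{\varphi(1)},
\]
with equality if and only if $\psi/\psi(1)=\varphi/\varphi(1)$.
\item (\emph{DPI}) Let $\N$ be a von Neumann algebra and $\gamma\colon\N\to\M$ a unital normal positive map. If $z\ge\max\{\alpha,1-\alpha\}$, then
\[
\Q{\psi\circ\gamma}{\varphi\circ\gamma}\ge\Q{\psi}{\varphi},\qquad\D{\psi\circ\gamma}{\varphi\circ\gamma}\le\D{\psi}{\varphi}.
\]
\item (\emph{Joint concavity}) If $z\ge\max\{\alpha,1-\alpha\}$, then $Q_{\alpha,z}$ is jointly concave, and $D_{\alpha,z}$ is jointly convex on $\{(\psi,\varphi)\ ;\ \psi(1)=\mu\}$ for each $\mu>0$.
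\item (\emph{Monotonicity in $z$}) If $z\le z'$, then $\Q{\psi}{\varphi}\ge Q_{\alpha,z'}(\psi\|\varphi)$ and $\D{\psi}{\varphi}\le D_{\alpha,z'}(\psi\|\varphi)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Since $t\mapsto(\alpha-1)^{-1}\log t$ is decreasing and convex, it suffices to treat $Q=\Q{\psi}{\varphi}$. Put $p=z/\alpha$ and $q=z/(1-\alpha)$, so that $x\in L^{2p}$, $y\in L^{2q}$ and $1/p+1/q=1/z$. By (P1),
\[
Q=\|xy\|^{2z}=\|yx^2y\|^z=\|xy^2x\|^z,\qquad
V_{\psi,\varphi}(a)=\alpha\|xax\|^p+(1-\alpha)\|ya^{-1}y\|^q.
\]

(i) is clear, and (ii) holds because products and powers in a direct sum are taken componentwise and $\tr$ is additive.

(iii) By (P3), $x^2=h_\psi^{1/p}$ is increasing in $\psi$ if $p\ge1$, and $y^2=h_\varphi^{1/q}$ is increasing in $\varphi$ if $q\ge1$. Now use the monotonicity of the norm.

(iv) follows from Lemma \ref{cont} and (P2), and (v) follows from (iii) and (iv).

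(vi) For $a\in\M_{++}$, H\"{o}lder's and Young's inequalities give
\[
Q\le\|xa^{1/2}\|^{2z}\|a^{-1/2}y\|^{2z}=(\|xax\|^p)^\alpha(\|ya^{-1}y\|^q)^{1-\alpha}\le V_{\psi,\varphi}(a).
\]
Conversely, write the polar decomposition as $xy=u\omega^{1/2z}$, where $\omega\in L^1_+$ and $\tr\omega=Q$. Then $xy=x_0y_0$ with $x_0=u\omega^{1/2p}$ and $y_0=\omega^{1/2q}$. By Lemma \ref{factor},
\[
\inf_aV_{\psi,\varphi}(a)\le\alpha\|x_0x_0^*+\varepsilon x^2\|^p+(1-\alpha)\|y_0^2+\varepsilon y^2\|^q
\]
for every $\varepsilon>0$. The right-hand side tends to $\alpha\|x_0\|^{2p}+(1-\alpha)\|y_0\|^{2q}\le Q$ as $\varepsilon\searrow0$.

(vii) By (i) we may assume that $\psi$ and $\varphi$ are states. Then $Q=\|h_\psi^{\alpha/2z}h_\varphi^{(1-\alpha)/2z}\|^{2z}$, and the claim is Corollary \ref{equality}.

(viii) Here $p,q\ge1$. Let $a\in\N_{++}$, so that $\gamma(a)\in\M_{++}$. We have
\[
Q\le V_{\psi,\varphi}(\gamma(a))\le\alpha\|x\gamma(a)x\|^p+(1-\alpha)\|y\gamma(a^{-1})y\|^q\le V_{\psi\circ\gamma,\varphi\circ\gamma}(a),
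\]
by (vi), by (P6), and by Proposition \ref{contraction} with $r=1/p$ and $r=1/q$, respectively. Take the infimum over $a$ and use (vi) for $\N$.

(ix) Apply (viii) to the map $a\mapsto a\oplus a$ and the functionals $\lambda\psi_1\oplus(1-\lambda)\psi_2$ and $\lambda\varphi_1\oplus(1-\lambda)\varphi_2$, and use (i) and (ii).

(x) By (i) we may again assume that $\psi$ and $\varphi$ are states. Apply Proposition \ref{power} with $u=(\alpha/2z,(1-\alpha)/2z)$, $\lambda=z/z'$ and $v=\lambda u$. It gives $Q_{\alpha,z'}(\psi\|\varphi)=F(v)^{2z'}\le F(u)^{2z}=Q$.
\end{proof}

\subsection{Properties for \texorpdfstring{$\alpha>1$}{alpha > 1}}

This subsection is not needed for Theorem \ref{Thm1}. It recovers \cite[Theorem 2]{Kato} by essentially Kato's arguments, except that Corollary \ref{equality} removes the restriction on $z$ in (vii).

\begin{Thm}\label{Thm2}
Let $\alpha>1$, $z>0$ and $\psi,\varphi\in\M_*^+$.
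\begin{enumerate}[label=\rm{(\roman*)}]
\item Theorem \ref{Thm1}(i) holds for $\lambda,\mu>0$. Moreover, $\Q{0}{\varphi}=0$, and $\Q{\psi}{0}=\infty$ if $\psi\ne0$.
\item Theorem \ref{Thm1}(ii) holds.
\item $\Q{\psi}{\varphi}$ is increasing in $\psi$ if $z\ge\alpha$. If $z\ge\alpha-1$, both $\Q{\psi}{\varphi}$ and $\D{\psi}{\varphi}$ are decreasing in $\varphi$.
\item If $z\ge\alpha/2$, then $Q_{\alpha,z}$ and $D_{\alpha,z}$ are jointly lower semi-continuous in norm.
\item If $z\ge\max\{\alpha-1,\alpha/2\}$, then $\Q{\psi}{\varphi+\varepsilon\psi}$ increases to $\Q{\psi}{\varphi}$ as $\varepsilon\searrow0$.
\item For every $a\in\M_+$,
\[
\Q{\psi}{\varphi}\ge\alpha\tr\bigl((a^{1/2}x^2a^{1/2})^{z/\alpha}\bigr)-(\alpha-1)\tr\bigl((a^{1/2}y^2a^{1/2})^{z/(\alpha-1)}\bigr).
\]
\item Theorem \ref{Thm1}(vii) holds with the inequality for $Q_{\alpha,z}$ reversed.
\end{enumerate}
\end{Thm}

\begin{proof}
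With $\min\emptyset=\infty$, we have
\begin{equation}\label{min}
\Q{\psi}{\varphi}=\min\{\|n\|^{2z}\ ;\ n\in L^{2z},\ x=ny\}.
\end{equation}
Indeed, if $x=ny$, then $m=|ns(\varphi)|^2$ solves $x^2=ymy$. Conversely, a solution $m$ is self-adjoint by uniqueness, so $x^2\le y|m|y$, and (P4) gives $x=v|m|^{1/2}y$ with $\|v\|\le1$.

(i) and (ii) are immediate from \eqref{min}. So is (iii), since by (P3) and (P4), decreasing $\psi$ or $\varphi$ in the stated range multiplies $x$ or $y$ on the left by a contraction.

(iv) Let $\psi_j\to\psi$, $\varphi_j\to\varphi$ and $x_j=n_jy_j$ with $\|n_j\|\le C$. Since $L^{2z}$ is reflexive, we may assume $n_j\to n$ weakly, with $\|n\|\le C$. In the Banach space $L^{2z/\alpha}$, the sequence $n_jy=x_j+n_j(y-y_j)$ tends weakly to $ny$ and, by Lemma \ref{cont}, in norm to $x$. Thus $x=ny$. Item (v) follows from (iii) and (iv).

(vi) Raise $\|xa^{1/2}\|\le\|n\|\|ya^{1/2}\|$ to the power $2z/\alpha$ and apply Young's inequality.

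(vii) Assume that $\psi$ and $\varphi$ are states. If $x=ny$, then $1=\||n|y\|\le\|n\|$. If $\|n\|=1$, Corollary \ref{equality} gives $|n|^{2z}=h_\varphi$, so $x^2=y|n|^2y=h_\varphi^{\alpha/z}$ and $\psi=\varphi$. Conversely, for $\psi=\varphi$ take $n=h_\varphi^{1/2z}$.
\end{proof}

\subsection{Comments}

The deduction of the DPI from the variational expression, Choi's inequality and Proposition \ref{contraction} follows \cite{Kato}, where variational arguments from \cite{Zhang,Hiai} are adapted. Our simplification lies in the proofs of the ingredients, which apply directly to arbitrary functionals.

The statement of Theorem \ref{Thm1}(vi) for all $z$ is due to Hiai and Jen\v{c}ov\'{a} \cite[Theorem 2.4]{HJ}. The equality condition for all $z$ was posed as a question in \cite{Kato}. It comes here at no extra cost, and we claim no priority for it.

\setcounter{section}{0}
\renewcommand{\thesection}{Appendix \Alph{section}}

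\section{An inequality for positive maps}\label{AppA}

Proposition \ref{contraction} below is known; see \cite[Theorem 5.1]{HJX}, \cite[Proposition 3.12]{Jencova} and \cite[Lemma 3.1]{HJ}. We prove it by a Riesz--Thorin argument in the spirit of \cite{Beigi,MHR}. By testing only against dominated states, we keep the analytic functions inside the algebras and need no boundary values.

For $h\in\St(\M)$, let $\Dom(h)$ be the set of $\eta\in\St(\M)$ such that $\eta\le Ch$ for some $C\ge1$.

\begin{Lem}\label{test}
Let $h\in\St(\M)$ and $e=s(h)$.
\begin{enumerate}[label=\rm{(\arabic*)}]
\item If $0<r<1$ and $X\in eL^{1/r}_+e$, then $\|X\|=\sup_{\eta\in\Dom(h)}\tr(X\eta^{1-r})$.
\item If $\eta\in\St(\M)$ and $\eta\le Ch$, there is an analytic function $c_\eta\colon\{0<\Re w<1\}\to\M$, positive for real $w$, such that
\[
h^{w/2}c_\eta(w)h^{w/2}=\eta^w,\qquad\|c_\eta(w)\|\le C^{\Re w},\qquad\|h^{1/2}c_\eta(w)h^{1/2}\|\le1.
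\]
\end{enumerate}
\end{Lem}
\begin{proof}
The space $\M h^{1/2}$ is dense in $L^2e$, since any $\zeta\in L^2e$ orthogonal to it satisfies $\zeta h^{1/2}=0$. Hence every element of $eL^1_+e$ is a limit of elements $h^{1/2}a^*ah^{1/2}\le\|a\|^2h$. So $\Dom(h)$ is dense in $\St(\M)\cap eL^1e$, and $h^{1/2}\M h^{1/2}$ is dense in $eL^1e$.

(1) H\"{o}lder's inequality gives $\ge$. For $X\ne0$, approximate $(X/\|X\|)^{1/r}$ by elements of $\Dom(h)$ and use Lemma \ref{cont}.

(2) Let $w=s+it$. By (P3) and (P4), $\eta^{s/2}=v_sh^{s/2}$ with $v_s\in\M e$ and $\|v_s\|^2\le C^s$. Put
\[
c_\eta(w)=h^{-it/2}v_s^*\eta^{it}v_sh^{-it/2}.
\]
This operator is fixed by $\theta$, so it lies in $e\M e$. It is positive for $t=0$, and the first two formulas are clear. They give
\[
h^{1/2}c_\eta(w)h^{1/2}=h^{(1-w)/2}\eta^wh^{(1-w)/2}
=h^{(1-s)/2}(h^{-it/2}\eta^{it/2})\,\eta^s\,(\eta^{it/2}h^{-it/2})h^{(1-s)/2}.
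\]
The factors in parentheses are contractions in $\M$, so H\"{o}lder's inequality gives the third formula. The middle expression is an analytic $L^1$-valued function by (P5) and (P2). Thus the bounded function $c_\eta$ is analytic when paired with the dense subspace $h^{1/2}\M h^{1/2}$ of the predual of $e\M e$, and hence it is analytic in norm.
\end{proof}

\begin{Prop}\label{contraction}
Let $\gamma\colon\N\to\M$ be a unital normal positive map, $\rho\in\M_*^+$, $h=h_\rho$ and $k=h_{\rho\circ\gamma}$. For $0<r\le1$ and $b\in\N_+$,
\[
\|h^{r/2}\gamma(b)h^{r/2}\|\le\|k^{r/2}bk^{r/2}\|.
\]
\end{Prop}
\begin{proof}
For $r=1$ both sides equal $\rho(\gamma(b))$. So let $r<1$ and, by homogeneity, $\rho(1)=1$.

Let $\gamma_*$ be the predual map. For $c\in\M_+$ we have $0\le\gamma_*(h^{1/2}ch^{1/2})\le\|c\|k$. By (P4), the formula $\gamma_*(h^{1/2}ch^{1/2})=k^{1/2}R(c)k^{1/2}$ therefore defines a positive linear map $R\colon\M\to s(k)\N s(k)$ with $R(1)=s(k)$. (This is Petz's map, of which we need only the formula just given.) Consider the bilinear form
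\begin{equation}\label{beta}
\beta(b,c)=\tr(\gamma(b)\,h^{1/2}ch^{1/2})=\tr(k^{1/2}bk^{1/2}R(c))\qquad(b\in\N,\ c\in\M).
\end{equation}
Fix $\eta\in\Dom(h)$ and put $Y=k^{(1-r)/2}R(c_\eta(1-r))k^{(1-r)/2}\ge0$. For all $b\in\N$, \eqref{beta} reads
\begin{equation}\label{dual}
\beta(b,c_\eta(1-r))=\tr(h^{r/2}\gamma(b)h^{r/2}\,\eta^{1-r})=\tr(k^{r/2}bk^{r/2}\,Y).
\end{equation}
By Lemma \ref{test}(1) and H\"{o}lder's inequality, it suffices to show that $\|Y\|\le1$.

Let $\xi\in\Dom(k)$, choose $C$ with $\xi\le Ck$ and $\eta\le Ch$, and put
\[
g(w)=\beta(c_\xi(w),c_\eta(1-w))\qquad(0<\Re w<1).
\]
Both $\gamma$ and $R$ are contractions by (P6). So the two expressions in \eqref{beta} and Lemma \ref{test}(2) give
\[
|g(w)|\le\min\{C^{\Re w},C^{1-\Re w}\}.
\]
The three lines theorem on $\delta\le\Re w\le1-\delta$ yields $|g(r)|\le C^\delta$ for all small $\delta>0$, and so $|g(r)|\le1$. By \eqref{dual}, $g(r)=\tr(\xi^rY)$. Taking the supremum over $\xi$ and using Lemma \ref{test}(1) in $\N$, we get $\|Y\|\le1$.
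\end{proof}

\section{A consequence of H\"{o}lder's inequality}\label{AppB}

Fix $h,k\in\St(\M)$ and put $F(s,t)=\|h^sk^t\|$ for $s,t>0$. Then $F\le1$ by H\"{o}lder's inequality.

The proof below is the spectral radius and midpoint argument of Pedersen's proof of the L\"{o}wner--Heinz inequality \cite{Pedersen}. Related inequalities are usually derived through log-majorization; see \cite{Kosaki92}, \cite{Hiai16} and \cite[Section 6]{HJ}. Our observation is that the argument applies directly to the Haagerup norms, for all exponents, because (P1) gives them the formal properties of a $C^*$-norm.

\begin{Prop}\label{power}
Let $u,v\in(0,\infty)^2$ and $0<\lambda\le1$. If $v\ge\lambda u$ in both coordinates, then $F(v)\le F(u)^\lambda$.
\end{Prop}
\begin{proof}
Let $x$ and $y$ be elements of Haagerup spaces with $xy\ge0$. Then
\[
\|xy\|^{n+1}=\|(xy)^{n+1}\|=\|x(yx)^ny\|\le\|x\|\|y\|\|yx\|^n
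\]
for all $n$. Taking $n$th roots and letting $n\to\infty$, we get $\|xy\|\le\|yx\|$.

Now let $u=(s,t)$ and $u'=(s',t')$ be in $(0,\infty)^2$, say with $t\le t'$, and put $m=(t+t')/2$. Take $x=k^{m-t}$ (read as $1$ if $t=t'$) and $y=k^th^{s+s'}k^m$. We obtain
\[
F\Bigl(\frac{u+u'}{2}\Bigr)^2=\|k^mh^{s+s'}k^m\|\le\|k^th^s\cdot h^{s'}k^{t'}\|\le F(u)F(u').
\]
By repeated bisection and $F(u')\le1$, it follows that $F(\mu u+(1-\mu)u')\le F(u)^\mu$ for every dyadic $\mu\in(0,1)$. For dyadic $\mu\in(0,\lambda)$ we may take $u'=(v-\mu u)/(1-\mu)$, which gives $F(v)\le F(u)^\mu$. Let $\mu\nearrow\lambda$.
\end{proof}

\begin{Cor}\label{equality}
For $h,k\in\St(\M)$ and $s,t>0$, we have $\|h^sk^t\|\le1$, with equality if and only if $h=k$.
\end{Cor}
\begin{proof}
Equality is clear for $h=k$. If $F(s,t)=1$, Proposition \ref{power} with $u=(1/4,1/4)$ and $\lambda$ small gives $F(u)=1$. Since
\[
F(u)^2=\tr(h^{1/2}k^{1/2})=1-\tfrac12\|h^{1/2}-k^{1/2}\|_2^2,
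\]
we conclude that $h=k$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AD} K. M. R. Audenaert and N. Datta, $\alpha$-$z$-R\'{e}nyi relative entropies, \emph{J. Math. Phys.} 56 (2015), 022202.
\bibitem{Beigi} S. Beigi, Sandwiched R\'{e}nyi divergence satisfies data processing inequality, \emph{J. Math. Phys.} 54 (2013), 122202.
\bibitem{Choi} M.-D. Choi, A Schwarz inequality for positive linear maps on $C^*$-algebras, \emph{Illinois J. Math.} 18 (1974), 565--574.
\bibitem{FK} T. Fack and H. Kosaki, Generalized $s$-numbers of $\tau$-measurable operators, \emph{Pacific J. Math.} 123 (1986), 269--300.
\bibitem{HJX} U. Haagerup, M. Junge and Q. Xu, A reduction method for noncommutative $L_p$-spaces and applications, \emph{Trans. Amer. Math. Soc.} 362 (2010), 2125--2165.
\bibitem{Hiai16} F. Hiai, A generalization of Araki's log-majorization, arXiv:1601.01715.
\bibitem{Hiai} F. Hiai, \emph{Quantum $f$-Divergences in von Neumann Algebras: Reversibility of Quantum Operations}, Springer, 2021.
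\bibitem{HJ} F. Hiai and A. Jen\v{c}ov\'{a}, $\alpha$-$z$-R\'{e}nyi divergences in von Neumann algebras: data processing inequality, reversibility, and monotonicity properties in $\alpha,z$, \emph{Commun. Math. Phys.} 405 (2024); arXiv:2404.07617.
\bibitem{JOPP} V. Jak\v{s}i\'{c}, Y. Ogata, Y. Pautrat and C.-A. Pillet, Entropic fluctuations in quantum statistical mechanics. An introduction, arXiv:1106.3786.
\bibitem{Jencova} A. Jen\v{c}ov\'{a}, R\'{e}nyi relative entropies and noncommutative $L_p$-spaces, \emph{Ann. Henri Poincar\'{e}} 19 (2018), 2513--2542.
\bibitem{JvL} A. Jen\v{c}ov\'{a} and L. van Luijk, Sufficient positive maps between von Neumann algebras: R\'{e}nyi divergences, arXiv:2608.28510.
\bibitem{JS} M. Junge and D. Sherman, Noncommutative $L^p$ modules, \emph{J. Operator Theory} 53 (2005), 3--34; numbering as in arXiv:math/0301044.
\bibitem{Kato} S. Kato, On $\alpha$-$z$-R\'{e}nyi divergence in the von Neumann algebra setting, \emph{J. Math. Phys.} 65 (2024), 042202; arXiv:2311.01748.
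\bibitem{KU} S. Kato and Y. Ueda, A remark on non-commutative $L^p$-spaces, arXiv:2307.01790.
\bibitem{KR} T. Kibe and P. Roy, Integral representations of quantum R\'{e}nyi divergences on von Neumann algebras, arXiv:2608.21214.
\bibitem{Kosaki84} H. Kosaki, Applications of the complex interpolation method to a von Neumann algebra: non-commutative $L^p$-spaces, \emph{J. Funct. Anal.} 56 (1984), 29--78.
\bibitem{Kosaki92} H. Kosaki, An inequality of Araki--Lieb--Thirring (von Neumann algebra case), \emph{Proc. Amer. Math. Soc.} 114 (1992), 477--481.
\bibitem{MHR} A. M\"{u}ller-Hermes and D. Reeb, Monotonicity of the quantum relative entropy under positive maps, \emph{Ann. Henri Poincar\'{e}} 18 (2017), 1777--1788.
\bibitem{Paulsen} V. Paulsen, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge University Press, 2002.
\bibitem{Pedersen} G. K. Pedersen, Some operator monotone functions, \emph{Proc. Amer. Math. Soc.} 36 (1972), 309--310.
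\bibitem{Terp} M. Terp, \emph{$L^p$ spaces associated with von Neumann algebras}, Notes, Copenhagen University, 1981.
\bibitem{Tikhonov} O. E. Tikhonov, Continuity of operator functions in topologies connected with a trace on a von Neumann algebra, \emph{Izv. Vyssh. Uchebn. Zaved. Mat.} (1987), no. 1, 77--79.
\bibitem{Zhang} H. Zhang, From Wigner--Yanase--Dyson conjecture to Carlen--Frank--Lieb conjecture, \emph{Adv. Math.} 365 (2020), 107053.
\end{thebibliography}
\end{document}
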